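\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Lm}{\Lambda}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Pp}{\mathcal P}
\newcommand{\mfh}{\mathfrak H}
\newcommand{\Dh}{\mathcal D_h}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ts}{\tilde\sigma_h}
\newcommand{\tu}{\tilde u_h}
\newcommand{\tp}{\tilde p_h}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Local coderivatives of optimal order]{Local coderivatives of optimal order on simplicial meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixed finite element methods for Hodge Laplace problems approximate the coderivative by a nonlocal operator. Lee and Winther restored locality by changing one inner product, and obtained a first order method. We show that on simplicial meshes locality need not cost any order of convergence. For every dimension, form degree and polynomial degree, and on every shape regular mesh, each standard space of finite element differential forms has a local basis that can be declared orthonormal in the first equation of the mixed method without lowering the rate in any variable. No enrichment of the spaces is required. We also give a simpler method of arbitrary order, which has the stencil of Lee and Winther and explicit constants that are bounded uniformly in the polynomial degree.
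\end{abstract}

\maketitle

\section{Introduction}

This paper is about finite element methods for Hodge Laplace problems in which the discrete coderivative is a local operator. Our aim is to obtain such methods, with no loss in the order of convergence, for all the simplicial spaces of finite element exterior calculus \cite{AFW06,AFW10}. The difficulty is already present in the Dirichlet problem for $-\div(K\grad u)=f$. The mixed method seeks $\sigma_h\in\Sigma_h\subset H(\div,\Omega)$ and a discontinuous piecewise polynomial $u_h\in V_h$ such that
\begin{equation}\label{darcy}
\ip{K^{-1}\sigma_h,\tau}=\ip{u_h,\div\tau},\qquad \ip{\div\sigma_h,v}=\ip{f,v},
\qquad \tau\in\Sigma_h,\ v\in V_h .
\end{equation}
The first equation represents the pointwise law $\sigma=-K\grad u$. However, solving it for $\sigma_h$ involves the inverse of the mass matrix of $\Sigma_h$, and this inverse is in general dense.

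Brezzi, Fortin and Marini \cite{BFM} and Wheeler and Yotov \cite{WY} removed this defect for the lowest order Brezzi--Douglas--Marini space by using vertex quadrature. Lee and Winther \cite{LW} extended the idea to $k$-forms in $n$ dimensions, on simplicial and on cubical meshes, and proved first order convergence. On cubical meshes, enriched spaces of arbitrary order were later found in \cite{AKLY,Lee}. Less is known on simplices. Egger and Radu constructed second order methods for $H(\div)$ and $H(\operatorname{curl})$ \cite{ER1,ER2}, see also \cite{Radu}, but a conforming construction for arbitrary degree is described as open in \cite{WKCS}. For Lagrange triangles, an accurate diagonal mass matrix cannot in general be obtained from a basis of the usual reference element type \cite{AH}.

There are also approaches that do not use quadrature on conforming elements. Sparse inverse mass matrices are available in the lowest order \cite{ER3,PTS}. Discrete exterior calculus, another lowest order method, is now known to converge under geometric conditions on the mesh \cite{GP,ZCHH}. Local operators of high order can be obtained by leaving the conforming spaces, as in the broken complexes of Campos Pinto and G\"u\c{c}l\"u \cite{CPG} and the dual cell method \cite{CKSW,WKCS}.

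In the present paper we keep the standard conforming spaces and change only the inner product. The main result is Theorem~\ref{thm:main}. It provides a local coderivative for every $n$, $k$ and polynomial degree $r$, for each of the four standard pairs of spaces, and on every shape regular mesh. The approximations of $d\sigma$ and $du$ coincide with those of the standard method, and the approximations of $\sigma$ and $u$ converge at the standard rates. In particular, for the full polynomial spaces the order $r+1$ for $\sigma$ is retained. This is an improvement even for the spaces used in \cite{LW}, where it gives second order, while we prove that for $k\ge2$ no mass matrix with the vertex blocks of \cite{LW} can do better than first order. Our mass matrix is the identity in a suitable local basis. It can be used on all spaces of the complex at once, and then every coderivative in the complex is local.

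The stencil of this method is bounded, but wide. We therefore begin with a simpler method, which has the stencil of \cite{LW} and is of order $r$. It is built on an operator that Diening, Storn and Tscherpel \cite{DST} introduced to study the $L^2$ projection onto Lagrange elements. We extend this operator to differential forms and use it as an inverse mass matrix.

Section~\ref{sec:prelim} recalls the standard method, and Section~\ref{sec:abstract} analyzes the effect of changing its inner products. The simpler method is treated in Section~\ref{sec:vertex}, and the method of full order in Section~\ref{sec:full}. Some remarks on variable coefficients and on the limits of the results are collected in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We use the notation of \cite{AFW06,AFW10}. Let $\Omega\subset\R^n$ be a bounded, connected Lipschitz polyhedron, and let $\{\Th\}$ be a shape regular family of simplicial meshes of $\Omega$ with largest element diameter $h$. Quasi-uniformity is not assumed. We write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the $L^2$ inner product and norm of differential forms, $\|\cdot\|_D$ for the $L^2$ norm over a set $D$, and $\|\cdot\|_s$ for the $H^s$ norm. The norm of $H\Lm^j(\Omega)$ is given by $\|\tau\|_V^2=\|\tau\|^2+\|d\tau\|^2$. The constants in $\lesssim$ and $\simeq$ may depend on $\Omega$, the shape regularity and the polynomial degree, but not on the mesh itself.

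Given $f\in L^2\Lm^k(\Omega)$, the mixed Hodge Laplace problem is to find $\sigma\in H\Lm^{k-1}(\Omega)$, $u\in H\Lm^k(\Omega)$ and a harmonic form $p\in\mfh^k$ such that
\[
\ip{\sigma,\tau}=\ip{u,d\tau},\qquad
\ip{d\sigma,v}+\ip{du,dv}+\ip{p,v}=\ip{f,v},\qquad \ip{u,q}=0
\]
for all $(\tau,v,q)$ in the same spaces. It is discretized by a subcomplex $(V_h^j,d)$ formed from the spaces $\Pp_r\Lm^j(\Th)$ and $\Pp_r^-\Lm^j(\Th)$, $r\ge1$. Two consecutive spaces form one of the four pairs
\begin{equation}\label{pairs}
V_h^{k-1}\in\{\Pp_r\Lm^{k-1}(\Th),\,\Pp_r^-\Lm^{k-1}(\Th)\},\quad
V_h^{k}\in\{\Pp_r^-\Lm^{k}(\Th),\,\Pp_{r-1}\Lm^{k}(\Th)\},
\end{equation}
where the last choice requires $r\ge2$. Let $\mfh_h^k$ consist of the closed forms in $V_h^k$ that are orthogonal to $dV_h^{k-1}$. The standard method determines $(\ts,\tu,\tp)\in V_h^{k-1}\times V_h^k\times\mfh_h^k$ by
\begin{equation}\label{standard}
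\begin{aligned}
\ip{\ts,\tau}-\ip{\tu,d\tau}&=0, &&\tau\in V_h^{k-1},\\
\ip{d\ts,v}+\ip{d\tu,dv}+\ip{\tp,v}&=\ip{f,v}, &&v\in V_h^k,\\
\ip{\tu,q}&=0, &&q\in\mfh_h^k .
\end{aligned}
\end{equation}

We let $m_j$ be the largest integer such that $V_h^j$ contains all polynomial forms of degree $m_j$. It equals $r$ for $\Pp_r\Lm^j(\Th)$, and $r-1$ for $\Pp_r^-\Lm^j(\Th)$ with $j\ge1$. In all cases $V_h^j$ contains $\Pp_{m_j}\Lm^j(\Th)$ and the Whitney forms. The following facts can be found in \cite[Sections 4 and 5]{AFW06} and \cite[Sections 3 and 5]{AFW10}.

The degrees of freedom of $V_h^j$ are associated with subsimplices, and those belonging to an element $T$ and its faces determine the restriction to $T$. They define an interpolation operator $I_h$ onto $V_h^j$, which acts element by element on piecewise polynomial forms in $H\Lm^j(\Omega)$. For a fixed polynomial degree it is uniformly bounded in $L^2(T)$. The operator onto $\Pp_r^-\Lm^j(\Th)$ satisfies
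\begin{equation}\label{commute}
dI_h\tau=d\tau,\qquad\tau\in\Pp_r\Lm^j(\Th).
\end{equation}
The basis dual to the degrees of freedom, normalized in $L^2$, will be called the standard basis. Its coordinate functionals are bounded by $C\|\tau\|_T$, for any element $T$ to which they belong.

There are also cochain projections $\pi_h$, uniformly bounded in $L^2$, such that $\|w-\pi_hw\|\lesssim h^s\|w\|_s$ for $j$-forms $w$ and $0\le s\le m_j+1$. They yield the discrete Poincar\'e inequality: each $v\in dV_h^j$ can be written as
\begin{equation}\label{poincare}
v=d\varphi,\qquad \|\varphi\|\le c_P\|v\|,
\end{equation}
with $\varphi\in V_h^j$ orthogonal to the closed forms in $V_h^j$, and with $c_P\lesssim1$. Furthermore, let $u_B$ be the $L^2$ projection of $u$ onto the exact forms, and put
\[
M_s=\|\sigma\|_s+\|d\sigma\|_s+\|u\|_s+\|du\|_s+\|p\|_s+\|u_B\|_s .
\]
Then \cite[Theorem 3.9]{AFW10} gives
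\begin{equation}\label{energy}
\|\sigma-\ts\|_V+\|u-\tu\|_V+\|p-\tp\|\lesssim h^sM_s,
\qquad 0\le s\le 1+\min_{|j-k|\le1}m_j .
\end{equation}
The individual errors may be smaller. For smooth solutions on convex domains, $\|u-\tu\|$ is of order $r$ and $\|\sigma-\ts\|$ is of order $m_{k-1}+1$ for all the pairs \eqref{pairs}, cf.\ \cite[Section 5.6]{AFW10}.

Locality will be measured by the distance between vertices, defined as the least number of edges in a connecting path. For a vertex $z$ we let $\lambda_z$ be the piecewise linear hat function, $\Omega_z$ its support, and $h_z$ the diameter of $\Omega_z$. The patch $\Omega_z^\ell$ is the union of the sets $\Omega_y$ over all vertices $y$ at distance less than $\ell$ from $z$. For fixed $\ell$ the patches have bounded overlap, and each consists of a bounded number of elements of diameter $\simeq h_z$. Hence, the $L^2$ norms of a polynomial of fixed degree over a patch and over any of its elements are equivalent. Since $\Omega$ is Lipschitz, the elements of a patch are connected through $(n-1)$-dimensional faces, and the Bramble--Hilbert lemma holds in the form
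\begin{equation}\label{BH}
\inf_{\alpha\in\Pp_{l-1}\Lm^j(\R^n)}\|w-\alpha\|_{\Omega_z^\ell}\lesssim h_z^{l}\,|w|_{H^{l}(\Omega_z^\ell)},\qquad l\ge0,
\end{equation}
where $\Pp_{-1}=\{0\}$, cf.\ \cite{DS}.

\section{Abstract error analysis}\label{sec:abstract}

Let $\ip{\cdot,\cdot}_h$ be an inner product on $V_h^j$, with norm $\|\cdot\|_h$. We measure its deviation from the $L^2$ inner product by
\[
\Dh(\tau,\rho)=\ip{\tau,\rho}_h-\ip{\tau,\rho},\qquad
\varepsilon_h(\tau)=\sup_{0\ne\rho\in V_h^j}\frac{\Dh(\tau,\rho)}{\|\rho\|_V},
\]
and we consider two conditions. The first is taken from \cite{LW}.
\begin{itemize}
\item[\bf(A)] $\|\tau\|_h\simeq\|\tau\|$ for $\tau\in V_h^j$.
\item[\bf(B)] $\varepsilon_h(\tau)\lesssim\|\tau-w\|+h^s\|w\|_s$ for $\tau\in V_h^j$, $w\in H^s\Lm^j(\Omega)$ and $0\le s\le m_j+1$.
\end{itemize}
The denominator in $\varepsilon_h$ contains $\|d\rho\|$. This freedom will be essential in Section~\ref{sec:full}.

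Following \cite{LW}, we first change only the inner product on $V_h^{k-1}$, where $1\le k\le n$. The perturbed method determines $(\sigma_h,u_h,p_h)\in V_h^{k-1}\times V_h^k\times\mfh_h^k$ by
\begin{equation}\label{perturbed}
\begin{aligned}
\ip{\sigma_h,\tau}_h-\ip{u_h,d\tau}&=0, &&\tau\in V_h^{k-1},\\
\ip{d\sigma_h,v}+\ip{du_h,dv}+\ip{p_h,v}&=\ip{f,v}, &&v\in V_h^k,\\
\ip{u_h,q}&=0, &&q\in\mfh_h^k .
\end{aligned}
\end{equation}
The first equation states that $\sigma_h=d_h^*u_h$, where the discrete coderivative is defined by
\begin{equation}\label{dstar}
\ip{d_h^*v,\tau}_h=\ip{v,d\tau},\qquad v\in V_h^k,\ \tau\in V_h^{k-1}.
\end{equation}

\begin{theorem}\label{thm:abstract}
The system \eqref{perturbed} has a unique solution, and
\begin{equation}\label{identities}
d\sigma_h=d\ts,\qquad du_h=d\tu,\qquad p_h=\tp,\qquad u_h-\tu\in dV_h^{k-1}.
\end{equation}
If {\bf(A)} holds, then $\|\sigma_h-\ts\|+\|u_h-\tu\|\lesssim\varepsilon_h(\ts)$.
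\end{theorem}

\begin{proof}
Given a solution, put $e=\sigma_h-\ts$, $w=u_h-\tu$ and $q=p_h-\tp$. Then
\[
\ip{de,v}+\ip{dw,dv}+\ip{q,v}=0,\qquad v\in V_h^k.
\]
The choices $v=de$, $v=q$ and $v=w$ show in turn that $de=0$, $q=0$ and $dw=0$. Since $w$ is orthogonal to $\mfh_h^k$, this proves \eqref{identities}. Write $w=d\varphi$ as in \eqref{poincare}. The first equations of \eqref{standard} and \eqref{perturbed} give
\[
\ip{w,d\tau}=\ip{e,\tau}_h+\Dh(\ts,\tau),\qquad\tau\in V_h^{k-1}.
\]
Taking $\tau=e$ we get $\|e\|_h^2\le\varepsilon_h(\ts)\|e\|$, and taking $\tau=\varphi$ we get
\[
\|w\|^2\le\|e\|_h\|\varphi\|_h+\varepsilon_h(\ts)\|\varphi\|_V .
\]
The estimate follows from {\bf(A)} and \eqref{poincare}. For $f=0$ the same inequalities force the solution to vanish, so the square system \eqref{perturbed} is nonsingular.
\end{proof}

Next we suppose that every space of the complex carries a modified inner product, and we allow $0\le k\le n$. Let $\hat\mfh_h^k$ consist of the closed forms in $V_h^k$ that are $\ip{\cdot,\cdot}_h$-orthogonal to $dV_h^{k-1}$. We seek $(\hat\sigma_h,\hat u_h,\hat p_h)\in V_h^{k-1}\times V_h^k\times\hat\mfh_h^k$ such that
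\begin{equation}\label{lumped}
\begin{aligned}
\ip{\hat\sigma_h,\tau}_h-\ip{\hat u_h,d\tau}_h&=0, &&\tau\in V_h^{k-1},\\
\ip{d\hat\sigma_h,v}_h+\ip{d\hat u_h,dv}_h+\ip{\hat p_h,v}_h&=\ip{f,v}, &&v\in V_h^k,\\
\ip{\hat u_h,q}_h&=0, &&q\in\hat\mfh_h^k .
\end{aligned}
\end{equation}
Perturbations of this kind were studied in \cite{HS}, in terms of the operator norm of $\Dh$. That norm will not be small here.

\begin{theorem}\label{thm:lumped}
If {\bf(A)} and {\bf(B)} hold for all the spaces, then \eqref{lumped} has a unique solution, and this solution satisfies the estimate \eqref{energy} in place of $(\ts,\tu,\tp)$.
\end{theorem}

\begin{proof}
By {\bf(A)} and \eqref{poincare}, the complex with the modified inner products has a uniformly bounded Poincar\'e constant. By \cite[Theorem 3.2]{AFW10}, the system \eqref{lumped} is therefore uniformly stable in the norm $\|\tau\|_V+\|v\|_V+\|q\|$.

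Let $\bar p$ be the $\ip{\cdot,\cdot}_h$-orthogonal projection of $\tp$ onto $\hat\mfh_h^k$. Then $g=\tp-\bar p$ lies in $dV_h^{k-1}$, and $\|g\|_h^2=\ip{\tp,g}_h=\Dh(\tp,g)$. Hence $\|g\|\lesssim\varepsilon_h(\tp)$. Let $\tilde u_B$ be the $L^2$ projection of $\tu$ onto $dV_h^{k-1}$, so that $\tu-\tilde u_B$ is $L^2$ orthogonal to all closed forms in $V_h^k$. The residuals of $(\ts,\tu,\bar p)$ in the three equations of \eqref{lumped} are
\begin{gather*}
\Dh(\ts,\tau)-\Dh(\tu,d\tau),\\
\Dh(d\ts,v)+\Dh(d\tu,dv)+\Dh(\tp,v)-\ip{g,v}_h,\\
\ip{\tu,q}_h=\ip{\tu-\tilde u_B,q}_h=\Dh(\tu-\tilde u_B,q).
\end{gather*}
By stability, the distance between the solutions of \eqref{standard} and \eqref{lumped} is bounded by a constant times the sum of $\varepsilon_h$ over the six forms $\ts$, $d\ts$, $\tu$, $d\tu$, $\tp$ and $\tilde u_B$. We apply {\bf(B)} with $w=\sigma$, $d\sigma$, $u$, $du$, $p$ and $u_B$, respectively. Since $\pi_hu_B\in dV_h^{k-1}$, we have $\|\tilde u_B-u_B\|\le\|\tu-u\|+\|u_B-\pi_hu_B\|$. By \eqref{energy}, all six terms are thus $\lesssim h^sM_s$.
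\end{proof}

\section{The vertex-based method}\label{sec:vertex}

In this section we construct an inner product on $V_h=\Pp_r\Lm^j(\Th)$ from problems posed on the sets $\Omega_z$. Let $X_z$ be the space of piecewise polynomial $j$-forms on $\Omega_z$, of degree at most $r-1$, whose traces are single-valued on the $(n-1)$-dimensional faces containing $z$. On the product $X=\prod_zX_z$ we define an inner product and a map $S:X\to V_h$ by
\[
[\rho,\rho']=\sum_z\ip{\lambda_z\rho_z,\rho_z'},\qquad S\rho=\sum_z\lambda_z\rho_z .
\]
For $j=0$ this splitting, the constant $\gamma$ in the next lemma, and the operator $C$ used below are due to \cite{DST}.

\begin{lemma}\label{lem:split}
Let $\gamma=2+n/r$. For all $\rho\in X$ we have $\|S\rho\|^2\le[\rho,\rho]$. Conversely, every $\tau\in V_h$ can be written as $\tau=S\rho$ with $[\rho,\rho]\le\gamma\|\tau\|^2$.
\end{lemma}

\begin{proof}
The first claim follows from convexity, since $\lambda_z\ge0$ and $\sum_z\lambda_z=1$. For the second, we define on each element containing $z$
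\[
\rho_z=\tau+r^{-1}(z-x)\cdot\nabla\tau ,
\]
where the derivative acts on the Cartesian components of $\tau$. By Euler's identity, the degree of $\rho_z$ is at most $r-1$. On a face containing $z$ the vector $z-x$ is tangential, so the trace of $\rho_z$ is determined by the trace of $\tau$. Hence $\rho_z\in X_z$. From $\sum_z\lambda_z(z-x)=0$ we obtain $S\rho=\tau$ and
\begin{equation}\label{variance}
\sum_z\lambda_z|\rho_z|^2=|\tau|^2+r^{-2}\sum_z\lambda_z|(z-x)\cdot\nabla\tau|^2 .
\end{equation}

Fix an element $T$ and consider the matrix field
\[
A=\sum_{z\in T}\lambda_z(z-x)(z-x)^{t}=\sum_{z\in T}\lambda_zzz^{t}-xx^{t}.
\]
By the first expression, $A\nu=0$ on each face of $T$ with normal $\nu$. So the operator $v\mapsto-\div(A\nabla v)$ is symmetric in $L^2(T)$ on scalar polynomials, with quadratic form $\int_T\nabla v\cdot A\nabla v$. By the second expression, it maps a homogeneous polynomial $v$ of degree $l$ to $l(l+n)v$ plus terms of lower degree. Its eigenvalues on $\Pp_r(T)$ are therefore at most $r(r+n)$. We apply this to each component of $\tau$ and integrate \eqref{variance}. The result is $[\rho,\rho]\le(1+(r+n)/r)\|\tau\|^2$.
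\end{proof}

We now let $\ip{\cdot,\cdot}_h$ be the quotient inner product on $V_h$, so that
\begin{equation}\label{quotient}
\|\tau\|_h^2=\min\{[\rho,\rho]:S\rho=\tau\},\qquad \|\tau\|^2\le\|\tau\|_h^2\le\gamma\|\tau\|^2 .
\end{equation}
For $r=1$ the map $S$ is bijective, $\rho_z$ consists of the values of $\tau$ at $z$, and \eqref{quotient} is exactly the vertex quadrature of \cite{LW}. For any $r$, the inverse of the mass matrix is easy to apply. In fact, let $F$ be a linear functional on $V_h$, and let $\rho\in X$ solve
\begin{equation}\label{riesz}
[\rho,\rho']=F(S\rho'),\qquad\rho'\in X .
\end{equation}
Then $\rho$ is orthogonal to the kernel of $S$, and hence $\ip{S\rho,\tau}_h=F(\tau)$ for all $\tau\in V_h$. The system \eqref{riesz} is block diagonal, with one block for each vertex.

The consistency of this inner product is governed by the seminorm
\[
E_h(w)^2=\sum_z\min_{\rho_z\in X_z}\int_{\Omega_z}\lambda_z|w-\rho_z|^2\,dx ,
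\]
which satisfies $E_h(w)\le\|w\|$. We let $Q_h$ be the $L^2$ projection onto discontinuous piecewise polynomial forms of degree $r-1$.

\begin{lemma}\label{lem:defect}
For $\tau\in V_h$ we have $0\le\Dh(\tau,\tau)\le\gamma E_h(\tau)^2$ and $E_h(\tau)\le c\,\|\tau-Q_h\tau\|$, where $c$ depends only on $n$ and $r$.
\end{lemma}

\begin{proof}
The minimizers $\rho_z$ in $E_h(\tau)$ solve \eqref{riesz} with $F=\ip{\tau,\cdot}$. Put $C\tau=S\rho$. Then $\ip{C\tau,\tau'}_h=\ip{\tau,\tau'}$ for $\tau'\in V_h$. By \eqref{quotient}, the operator $C$ is $L^2$ self-adjoint with eigenvalues $\mu\in[1/\gamma,1]$. Moreover,
\[
\Dh(\tau,\tau)=\ip{(C^{-1}-I)\tau,\tau},\qquad E_h(\tau)^2=\|\tau\|^2-[\rho,\rho]=\ip{(I-C)\tau,\tau}.
\]
The first claim follows since $0\le\mu^{-1}-1\le\gamma(1-\mu)$.

For the second claim we take $\rho_z$, on each element $T\ni z$, to be the Taylor polynomial of $\tau|_T$ at $z$ of degree $r-1$. Taylor expansion at $z$ commutes with the trace on faces containing $z$, so $\rho_z\in X_z$. The map $\tau|_T\mapsto\tau|_T-\rho_z$ acts componentwise, commutes with affine changes of variable, and annihilates polynomials of degree $r-1$. Hence $\|\tau-\rho_z\|_T\le c\,\|\tau-Q_h\tau\|_T$, and we sum over $z$ and $T$.
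\end{proof}

These lemmas lead to the following extension of the simplicial results of \cite{LW} to all degrees.

\begin{theorem}\label{thm:vertex}
Let $V_h^{k-1}=\Pp_r\Lm^{k-1}(\Th)$ carry the inner product \eqref{quotient}, and let $V_h^k$ be either of the spaces in \eqref{pairs}. Then $d_h^*v=\sum_z\lambda_z\rho_z$, where $\rho_z\in X_z$ solves
\begin{equation}\label{localproblem}
\ip{\lambda_z\rho_z,\rho_z'}=\ip{v,d(\lambda_z\rho_z')},\qquad\rho_z'\in X_z,
\end{equation}
and so depends only on $v|_{\Omega_z}$. The solution of \eqref{perturbed} satisfies \eqref{identities} and
\begin{equation}\label{explicit}
\|\sigma_h-\ts\|\le\sqrt{\gamma/2}\;E_h(\ts),\qquad\|u_h-\tu\|\le\gamma\,c_P\,E_h(\ts).
\end{equation}
Here $E_h(\ts)$ is bounded both by $\|\sigma-\ts\|+E_h(\sigma)$ and by $c\,(\|\sigma-\ts\|+\|\sigma-Q_h\sigma\|)$.
\end{theorem}

\begin{proof}
The formula for $d_h^*$ is \eqref{riesz} with $F=\ip{v,d\,\cdot}$. By \eqref{identities}, the form $e=\sigma_h-\ts$ is closed, so $\ip{\sigma_h,e}_h=0=\ip{\ts,e}$. Therefore $\|\ts\|_h^2=\|\sigma_h\|_h^2+\|e\|_h^2$ and $\|\sigma_h\|^2=\|\ts\|^2+\|e\|^2$. Combining these identities with Lemma~\ref{lem:defect}, we find
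\[
\Dh(\sigma_h,\sigma_h)+\|e\|_h^2+\|e\|^2=\Dh(\ts,\ts)\le\gamma E_h(\ts)^2 .
\]
This gives the first bound in \eqref{explicit}. Next write $w=u_h-\tu=d\varphi$ as in \eqref{poincare}. Since $\ip{e,\varphi}=0$ and $\Dh$ is positive semidefinite,
\[
\|w\|^2=\ip{\sigma_h,\varphi}_h-\ip{\ts,\varphi}=\Dh(\sigma_h,\varphi)\le\gamma E_h(\ts)\|\varphi\|,
\]
which gives the second. The last statement follows from Lemma~\ref{lem:defect} and the triangle inequality.
\end{proof}

The additional error is thus $O(h^r)$ whenever $\sigma$ is smooth on each element and $\|\sigma-\ts\|=O(h^r)$. Note also that $\gamma\le n+2$ for all degrees and all meshes.

The spaces $\Pp_r^-\Lm^{k-1}(\Th)$, including the Whitney forms, can be treated by a second quotient. A reduction of this kind was used for lowest order edge elements in \cite{ER3}. Let $I_h$ be the interpolation operator onto $\Pp_r^-\Lm^{k-1}(\Th)$, and give this space the norm
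\begin{equation}\label{quotient-}
\|\tau\|_h^2=\min\{[\rho,\rho]:I_hS\rho=\tau\}.
\end{equation}

\begin{theorem}\label{thm:trimmed}
Let $d_h^*$, $(\sigma_h,u_h,p_h)$ and $\ts$ be as in Theorem~\ref{thm:vertex}. For the space $\Pp_r^-\Lm^{k-1}(\Th)$ with the norm \eqref{quotient-}, condition {\bf(A)} holds, the coderivative is the local operator $I_hd_h^*$, and the solution of \eqref{perturbed} is $(I_h\sigma_h,u_h,p_h)$. Furthermore,
\[
\|\sigma-I_h\sigma_h\|\lesssim\|\sigma-\ts\|+\|\sigma-Q_h\sigma\| .
\]
\end{theorem}

\begin{proof}
Condition {\bf(A)} follows from Lemma~\ref{lem:split}, as $I_h$ is a bounded projection. By \eqref{commute}, the solution of \eqref{localproblem} satisfies $[\rho,\rho']=\ip{v,dI_hS\rho'}$ for all $\rho'\in X$. This is \eqref{riesz} with $I_hS$ in place of $S$, so the coderivative of $v$ is $I_hS\rho$. The last two equations of \eqref{perturbed}, and the space $\mfh_h^k$, are unchanged by \eqref{commute}. Finally, $I_h$ reproduces polynomials of degree $r-1$ on each element. Hence
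\[
\|\sigma_h-I_h\sigma_h\|\lesssim\|\sigma_h-Q_h\sigma_h\|\le\|\sigma-\sigma_h\|+\|\sigma-Q_h\sigma\|,
\]
and we apply Theorem~\ref{thm:vertex}.
\end{proof}

For $\Pp_r^-\Lm^{k-1}(\Th)$ with $k\ge2$, the order $r$ is optimal. For $\Pp_r\Lm^{k-1}(\Th)$ it is one less than the order of $\|\sigma-\ts\|$. In the setting of \cite{LW} this loss is real, and no other choice of the vertex blocks avoids it.

\begin{theorem}\label{thm:lower}
Let $2\le k\le n$, $V_h^{k-1}=\Pp_1\Lm^{k-1}(\Th)$ and $V_h^k=\Pp_1^-\Lm^k(\Th)$, on a quasi-uniform sequence of meshes with $h\to0$. Assume that $\ip{\cdot,\cdot}_h$ satisfies {\bf(A)} and makes the spaces $\lambda_zX_z$ mutually orthogonal. Then there is a smooth $f$ for which $\sigma$ is smooth and $\|\sigma-\sigma_h\|$ is not $o(h)$.
\end{theorem}

\begin{proof}
Fix a ball $D$ with closure in $\Omega$, and let $Y$ be the space of $(k-1)$-forms $w$ of degree at most one with $d^*w=0$. Each $w\in Y$ is the coderivative of a polynomial $k$-form. Multiply this $k$-form by a cutoff function equal to one near $D$, and let $f$ be the Hodge Laplacian of the product. Then $\sigma$ is smooth and equals $w$ on $D$. We make these choices linearly in $w$, and denote the discrete solution by $\sigma_h[w]$.

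Suppose that the error is $o(h)$ for every $w\in Y$. There are $\gtrsim h^{-n}$ vertices $z$ with $\Omega_z^2\subset D$. As $Y$ is finite dimensional, on each sufficiently fine mesh one of them satisfies
\begin{equation}\label{goodvertex}
\|w-\sigma_h[w]\|_{\Omega_z^2}\le o(1)\,h^{1+n/2}\,(|w(z)|+|\nabla w|),\qquad w\in Y .
\end{equation}
For a $(k-1)$-simplex $[z,z',y_1,\dots,y_{k-2}]$ put $\xi=d\lambda_{y_1}\wedge\dots\wedge d\lambda_{y_{k-2}}$ and
\[
\psi=\lambda_z\,d\lambda_{z'}\wedge\xi\in\lambda_zX_z,\qquad\psi'=\lambda_{z'}\,d\lambda_z\wedge\xi\in\lambda_{z'}X_{z'} .
\]
Then $\psi+\psi'=d(\lambda_z\lambda_{z'}\xi)$ is closed, so $\ip{\sigma_h[w],\psi+\psi'}_h=0$.

Fix a constant $(k-1)$-form $\alpha\neq0$. Choose orthonormal coordinates with $z'=0$ and $z=te_1$, and let
\[
w=\frac1t\Big(x_1\alpha-\frac1{n-k+1}\sum_{i\ge2}x_i\,dx_i\wedge(e_1\lrcorner\,\alpha)\Big).
\]
The identity $\sum_{i\ge2}e_i\lrcorner\,(dx_i\wedge\beta)=(n-k+1)\beta$ for $\beta=e_1\lrcorner\,\alpha$ shows that $w\in Y$. Also $w(z)=\alpha$, $w(z')=0$ and $|\nabla w|\lesssim|\alpha|/h$. Since $w=\sum_y\lambda_yw(y)$, the assumed orthogonality gives
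\[
\ip{\lambda_z\alpha,\psi}_h=\ip{w,\psi+\psi'}_h=\ip{w-\sigma_h[w],\psi+\psi'}_h .
\]
Only the components of $w-\sigma_h[w]$ in $\lambda_zX_z$ and $\lambda_{z'}X_{z'}$ contribute to the right-hand side, and their norms are $\lesssim\|w-\sigma_h[w]\|_{\Omega_z^2}$. Since $\|\psi'\|\simeq\|\psi\|$, it follows from {\bf(A)} and \eqref{goodvertex} that $|\ip{\lambda_z\alpha,\psi}_h|\le o(1)\|\lambda_z\alpha\|\,\|\psi\|$. The forms $\psi$, one for each $(k-1)$-simplex containing $z$, are after normalization a uniformly stable basis of $\lambda_zX_z$ of bounded size, cf.\ \cite[Section 4]{LW}. Expanding $\lambda_z\alpha$ in this basis gives $\|\lambda_z\alpha\|_h^2=o(1)\|\lambda_z\alpha\|^2$, which contradicts {\bf(A)}.
\end{proof}

\section{The method of full order}\label{sec:full}

We now let $V_h$ be any of the spaces $\Pp_r\Lm^j(\Th)$ or $\Pp_r^-\Lm^j(\Th)$, and construct an inner product that satisfies {\bf(A)} and {\bf(B)}. We write $m=m_j$ and
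\[
P=\Pp_m\Lm^j(\R^n),\qquad P'=\Pp_{m-1}\Lm^j(\R^n),\qquad N=\dim P .
\]
Section~\ref{sec:vertex} relied on the symmetry of $\ip{\alpha,\lambda_z\beta}$ in $\alpha$ and $\beta$. For $\beta\in P$ the product $\lambda_z\beta$ need not lie in $V_h$, and interpolating it destroys the symmetry. We will restore the symmetry by local corrections with prescribed moments. To be able to prescribe these moments on an arbitrary mesh, we first add to the $L^2$ pairing a term that involves only $d\tau$, as condition {\bf(B)} permits. The use of a partition of unity with local polynomial spaces goes back to \cite{MB}, and the final change of basis is a lifting step in the sense of Sweldens \cite{Sweldens}.

We say that a form is \emph{local at} $z$ if it is supported in $\Omega_z^\ell$, and that a linear map on $V_h$ is local at $z$ if its value at $\tau$ has norm $\lesssim\|\tau\|_{\Omega_z^\ell}$. In both cases $\ell$ may depend only on $n$ and $r$.

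\subsection{A coarse partition of unity}\label{sec:pu}
Put $R=6N+3$. Until Theorem~\ref{thm:basis} we assume that $j\le n-1$ and that some pair of vertices has distance greater than $2R$.

Let $\mathcal A$ be a maximal set of vertices with mutual distances greater than $2R$. Assign each vertex to a nearest member of $\mathcal A$, and let $\theta_a$ be the sum of $\lambda_z$ over the vertices $z$ assigned to $a$. Every vertex is within distance $2R$ of $\mathcal A$, and all vertices within distance $R$ of $a\in\mathcal A$ are assigned to $a$. Hence
\begin{equation}\label{theta}
\sum_{a\in\mathcal A}\theta_a=1,\qquad\supp\theta_a\subset\Omega_a^{2R+1},\qquad\theta_b=\delta_{ab}\ \text{ on }\Omega_a^R .
\end{equation}
In particular, the sets $\Omega_a^R$ are disjoint. On $P$ we use the inner products
\[
(\alpha,\beta)_a=\ip{\theta_a\alpha,\beta},\qquad|\alpha|_a^2=(\alpha,\alpha)_a .
\]
For fixed $\ell$, the norm $|\cdot|_a$ is equivalent to the $L^2$ norm over $\Omega_a^\ell$, or over any of its elements.

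For each $a\in\mathcal A$ there is a vertex at distance greater than $R$ from $a$. So there are vertices $z_0=a,z_1,\dots,z_{3N+1}$, lying on a shortest path to that vertex, with $z_i$ at distance $2i$ from $a$. The sets $\Omega_{z_i}$ are contained in $\Omega_a^R$, and no two of them share an element. We fix an element $T_a\subset\Omega_{z_1}$. For each $i\ge2$ we take the Whitney form $\omega_i$ of some $j$-simplex containing $z_i$. It is supported in $\Omega_{z_i}$. Up to a constant factor, $d\omega_i$ is the wedge product of the forms $d\lambda_y$ over the $j+1\le n$ vertices $y$ of that simplex. Therefore $\|\omega_i\|\simeq h_a\|d\omega_i\|$. As the supports do not overlap, the span of these $3N$ forms is a space of dimension $3N$ on which
\begin{equation}\label{whitney}
\|\omega\|\simeq h_a\|d\omega\| .
\end{equation}
Let $U_a$ be the subspace of this span defined by the conditions
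\begin{equation}\label{moments}
\ip{\omega,\alpha}=0,\qquad\ip{d\omega,d\alpha}=0,\qquad\alpha\in P .
\end{equation}
These are at most $2N$ linear conditions, so $\dim U_a\ge N$.

\subsection{A modified pairing}
By \eqref{whitney}, $h_a^2\ip{d\,\cdot,d\,\cdot}$ is an inner product on $U_a$. Since $\dim U_a\ge N$, we can choose a linear map $\zeta_a:P\to U_a$ that vanishes on $P'$ and is an isometry on the $(\cdot,\cdot)_a$-orthogonal complement of $P'$. Thus
\begin{equation}\label{zeta}
h_a\|d\zeta_a\alpha\|=\min_{\alpha'\in P'}|\alpha-\alpha'|_a .
\end{equation}
We define
\[
\mathcal Y(\alpha,\tau)=\ip{\alpha,\tau}+\sum_{a\in\mathcal A}h_a^2\ip{d\zeta_a\alpha,d\tau},\qquad\alpha\in P,\ \tau\in V_h .
\]
By \eqref{zeta} and the inverse inequality,
\begin{equation}\label{Ybound}
|\mathcal Y(\alpha,\tau)|\lesssim|\alpha|_a\|\tau\|\qquad\text{if $\tau$ is local at $a$.}
\end{equation}
The moments with respect to this pairing can be prescribed locally.

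\begin{lemma}\label{lem:t}
There are linear maps $t_a:P\to V_h$ such that $t_a\beta$ is supported in $\Omega_a^R$, vanishes on $T_a$, and satisfies $\|t_a\beta\|\lesssim|\beta|_a$ and
\[
\mathcal Y(\alpha,t_a\beta)=(\alpha,\beta)_a,\qquad\alpha,\beta\in P .
\]
\end{lemma}

\begin{proof}
Define $\beta'\in P'$ by $\ip{\alpha,\lambda_a\beta'}=(\alpha,\beta)_a$ for all $\alpha\in P'$. Then $|\beta'|_a\lesssim|\beta|_a$, and $\lambda_a\beta'\in\Pp_m\Lm^j(\Th)\subset V_h$. Since every $\zeta_b$ vanishes on $P'$, so does the functional
\[
\alpha\mapsto(\alpha,\beta)_a-\mathcal Y(\alpha,\lambda_a\beta').
\]
It therefore equals $(\alpha,\beta'')_a$ for some $\beta''\in P$ orthogonal to $P'$, and $|\beta''|_a\lesssim|\beta|_a$ by \eqref{Ybound}. By \eqref{moments}, the disjointness of the sets $\Omega_b^R$, and the choice of $\zeta_a$, we have
\[
\mathcal Y(\alpha,\zeta_a\beta'')=h_a^2\ip{d\zeta_a\alpha,d\zeta_a\beta''}=(\alpha,\beta'')_a .
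\]
Hence $t_a\beta=\lambda_a\beta'+\zeta_a\beta''$ has the required moments. It is supported in the sets $\Omega_{z_i}$ with $i\ne1$, and its bound follows from \eqref{whitney} and \eqref{zeta}.
\end{proof}

The next lemma provides the substitute in $V_h$ for the product $\theta_a\beta$.

\begin{lemma}\label{lem:chi}
There are linear maps $\chi_a:P\to V_h$ such that $\chi_a\beta$ is local at $a$, $\|\chi_a\beta\|\lesssim|\beta|_a$, and for all $\alpha,\beta\in P$ and $a,b\in\mathcal A$ the following hold:
\begin{itemize}
\item[(a)] $\sum_a\chi_a\beta=\beta$.
\item[(b)] $\chi_a\beta=\delta_{ab}\beta$ on $T_b$.
\item[(c)] $\mathcal Y(\alpha,\chi_a\beta)=(\alpha,\beta)_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_a=\theta_a\beta-I_h(\theta_a\beta)$. Define $\beta_{ab}\in P$ by $(\alpha,\beta_{ab})_b=\ip{\theta_b\alpha,g_a}$ for all $\alpha\in P$, and put
\[
\chi_a\beta=I_h(\theta_a\beta)+\sum_{b\in\mathcal A}t_b\beta_{ab}.
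\]
We have $|\beta_{ab}|_b\le\|g_a\|\lesssim|\beta|_a$, and $\beta_{ab}=0$ unless the supports of $\theta_a$ and $\theta_b$ overlap. This gives the locality and the bound. Since $\sum_ag_a=\beta-I_h\beta=0$, we have $\sum_a\beta_{ab}=0$ for each $b$, and (a) follows.

By \eqref{theta}, $I_h(\theta_a\beta)=\delta_{ab}\beta$ on $\Omega_b^R$. This proves (b), because all the corrections vanish on $T_b$. Together with \eqref{moments}, it also shows that $\ip{d\zeta_b\alpha,dI_h(\theta_a\beta)}=0$ for all $b$. Hence, by Lemma~\ref{lem:t},
\[
\mathcal Y(\alpha,\chi_a\beta)=\ip{\alpha,I_h(\theta_a\beta)}+\sum_b\ip{\theta_b\alpha,g_a}=\ip{\alpha,\theta_a\beta},
\]
which is (c).
\end{proof}

\subsection{The local basis}
Let $\Pi_a\tau\in P$ be the $L^2(T_a)$ projection of $\tau|_{T_a}$ onto $P$, and let $W_h\subset V_h$ be the common kernel of the maps $\Pi_a$. By Lemma~\ref{lem:chi}(b) we have $\Pi_b\chi_a=\delta_{ab}I$, so
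\begin{equation}\label{direct}
V_h=W_h\oplus\bigoplus_{a\in\mathcal A}\chi_aP .
\end{equation}

We choose a basis $\{w_i\}$ of $W_h$ as follows. First we take the standard basis functions whose degree of freedom belongs to none of the elements $T_a$. These vanish on every $T_a$. Then, for each $a$, we take an $L^2(T_a)$-orthonormal basis of the orthogonal complement of $P$ in $V_h|_{T_a}$, and extend its members by setting all other degrees of freedom to zero. Since the elements $T_a$ are disjoint, these forms together are a basis of $W_h$. They satisfy $\|w_i\|\lesssim1$, and each coordinate of $w\in W_h$ is either a standard coordinate or an inner product over some $T_a$.

We attach each index $i$ to a vertex $a(i)\in\mathcal A$ within distance $2R$ of a vertex of $\supp w_i$. Only a bounded number of indices are attached to each $a$. Let $\kappa_i(\tau)$ be the coordinates of $\tau-\sum_a\chi_a\Pi_a\tau\in W_h$. Then both $w_i$ and $\kappa_i$ are local at $a(i)$.

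Next we remove the moments of $w_i$. Define $\beta_i\in P$ by $(\alpha,\beta_i)_{a(i)}=\mathcal Y(\alpha,w_i)$ for all $\alpha\in P$, and put
\[
\hat w_i=w_i-\chi_{a(i)}\beta_i,\qquad\hat\Pi_a\tau=\Pi_a\tau+\sum_{i:\,a(i)=a}\kappa_i(\tau)\beta_i .
\]
By \eqref{Ybound} we have $|\beta_i|_{a(i)}\lesssim1$. So $\hat w_i$ is local at $a(i)$ with $\|\hat w_i\|\lesssim1$, and $\hat\Pi_a$ is local at $a$ as a map into $(P,|\cdot|_a)$. Lemma~\ref{lem:chi}(c) gives
\begin{equation}\label{vanishing}
\mathcal Y(\alpha,\hat w_i)=0,\qquad\alpha\in P .
\end{equation}
Every $\tau\in V_h$ has the expansion
\begin{equation}\label{expansion}
\tau=\sum_a\chi_a\hat\Pi_a\tau+\sum_i\kappa_i(\tau)\hat w_i ,
\end{equation}
and it is unique, because we have only made a triangular change of basis in \eqref{direct}. The modified inner product is now defined by
\begin{equation}\label{inner}
\ip{\tau,\rho}_h=\sum_a(\hat\Pi_a\tau,\hat\Pi_a\rho)_a+\sum_i\kappa_i(\tau)\kappa_i(\rho).
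\end{equation}

\begin{theorem}\label{thm:basis}
Let $V_h$ be $\Pp_r\Lm^j(\Th)$ or $\Pp_r^-\Lm^j(\Th)$, where $0\le j\le n$ and $r\ge1$. There is an integer $L$, depending only on $n$ and $r$, and a basis $\{\psi_\nu\}$ of $V_h$ with coordinate functionals $\{\mu_\nu\}$, such that the following hold:
\begin{itemize}
\item[(a)] Each index $\nu$ is attached to a vertex $z_\nu$, with a bounded number of indices for each vertex, and
\[
\supp\psi_\nu\subset\Omega_{z_\nu}^L,\qquad\|\psi_\nu\|\lesssim1,\qquad|\mu_\nu(\tau)|\lesssim\|\tau\|_{\Omega_{z_\nu}^L}.
\]
\item[(b)] The inner product $\ip{\tau,\rho}_h=\sum_\nu\mu_\nu(\tau)\mu_\nu(\rho)$ satisfies {\bf(A)} and {\bf(B)}.
\end{itemize}
\end{theorem}

\begin{proof}
If $j=n$, we take an $L^2$-orthonormal basis on each element. If all distances between vertices are at most $2R$, the number of elements is bounded, and we take any $L^2$-orthonormal basis of $V_h$ and $L=2R+1$. In both cases $\Dh=0$.

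In the remaining case the basis consists of the forms $\hat w_i$, together with the images under $\chi_a$ of a $(\cdot,\cdot)_a$-orthonormal basis of $P$. By \eqref{expansion}, the inner product in (b) is \eqref{inner}, and (a) has been established above. Since the patches have bounded overlap, (a) implies $\|\tau\|^2\lesssim\sum_\nu\mu_\nu(\tau)^2\lesssim\|\tau\|^2$. This is {\bf(A)}.

To prove {\bf(B)}, let $\alpha\in P$. By Lemma~\ref{lem:chi}(a) and the uniqueness of \eqref{expansion}, we have $\hat\Pi_a\alpha=\alpha$ and $\kappa_i(\alpha)=0$. Therefore, Lemma~\ref{lem:chi}(c) and \eqref{vanishing} give the key identity
\begin{equation}\label{patch}
\ip{\alpha,\rho}_h=\sum_a(\alpha,\hat\Pi_a\rho)_a=\sum_a\mathcal Y(\alpha,\chi_a\hat\Pi_a\rho)=\mathcal Y(\alpha,\rho),\qquad\rho\in V_h .
\end{equation}
For $\tau,\rho\in V_h$ we define
\[
G\tau=\sum_ah_a^2\,d\zeta_a\Pi_a\tau,\qquad\mathcal R(\tau,\rho)=\Dh(\tau,\rho)-\ip{G\tau,d\rho}.
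\]
By \eqref{patch}, $\mathcal R(\alpha,\cdot)=0$ for $\alpha\in P$. We have $\ip{\tau,\psi_\nu}_h=\mu_\nu(\tau)$, so by (a), \eqref{zeta} and the inverse inequality the functional $\mathcal R(\cdot,\psi_\nu)$ is local at $z_\nu$. After increasing $L$, we obtain
\[
|\mathcal R(\tau,\psi_\nu)|\lesssim\inf_{\alpha\in P}\|\tau-\alpha\|_{\Omega_{z_\nu}^L}.
\]
Moreover, \eqref{zeta} gives $\|G\tau\|^2\lesssim\sum_ah_a^2\inf_{\alpha\in P'}\|\tau-\alpha\|_{T_a}^2$. Expanding $\rho$ in the basis, and using {\bf(A)} and the Cauchy--Schwarz inequality, we conclude that $|\Dh(\tau,\rho)|\lesssim\eta_h(\tau)\|\rho\|_V$, where
\[
\eta_h(w)^2=\sum_z\Big(\inf_{\alpha\in P}\|w-\alpha\|_{\Omega_z^L}^2+h_z^2\inf_{\alpha\in P'}\|w-\alpha\|_{\Omega_z^L}^2\Big).
\]
This is a seminorm on $L^2\Lm^j(\Omega)$ with $\eta_h(w)\lesssim\|w\|$. By \eqref{BH} we also have $\eta_h(w)\lesssim h^{m+1}\|w\|_{m+1}$. Interpolation yields $\eta_h(w)\lesssim h^s\|w\|_s$ for $0\le s\le m+1$, and hence
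\[
\varepsilon_h(\tau)\lesssim\eta_h(\tau-w)+\eta_h(w)\lesssim\|\tau-w\|+h^s\|w\|_s .\qedhere
\]
\end{proof}

If $\{b_i\}$ is the standard basis and $B_{\nu i}=\mu_\nu(b_i)$, then the modified mass matrix in this basis is $B^tB$. The columns of $B^{-1}$ are the standard coordinates of the forms $\psi_\nu$. By (a), both the mass matrix and its inverse therefore have a bounded number of nonzero entries in each row.

\subsection{The local method}
We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$ and $r\ge1$, let $(V_h^{k-1},V_h^k)$ be any of the pairs \eqref{pairs}, and give $V_h^{k-1}$ the inner product of Theorem~\ref{thm:basis}. Then, for each vertex $z$, the restriction of $d_h^*v$ to $\Omega_z$ depends only on the restriction of $v$ to $\Omega_z^{2L}$. The solution of \eqref{perturbed} satisfies
\[
d\sigma_h=d\ts,\qquad du_h=d\tu,\qquad p_h=\tp,
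\]
and
\[
\|\sigma_h-\ts\|+\|u_h-\tu\|\lesssim\|\sigma-\ts\|+h^s\|\sigma\|_s .
\]
Here $0\le s\le r+1$ if $V_h^{k-1}=\Pp_r\Lm^{k-1}(\Th)$, and $0\le s\le r$ if $V_h^{k-1}=\Pp_r^-\Lm^{k-1}(\Th)$.
\end{theorem}

\begin{proof}
The basis is orthonormal, so \eqref{dstar} gives the explicit formula
\[
d_h^*v=\sum_\nu\ip{v,d\psi_\nu}\,\psi_\nu .
\]
If $\psi_\nu$ does not vanish on $\Omega_z$, then $z_\nu$ is within distance $L$ of $z$, and $\psi_\nu$ is supported in $\Omega_z^{2L}$. This proves the locality. The rest follows from Theorem~\ref{thm:abstract} and from {\bf(B)} with $\tau=\ts$ and $w=\sigma$.
\end{proof}

Hence the local method has the same order as the standard method in each of the quantities $\sigma$, $d\sigma$, $u$, $du$ and $p$. The inner products of Theorem~\ref{thm:basis} can also be used on all the spaces simultaneously.

\begin{theorem}\label{thm:complex}
Give every space of the complex $(V_h^j,d)$ the inner product of Theorem~\ref{thm:basis}. Then the adjoint of each operator $d:V_h^{j-1}\to V_h^j$ is local, with a number of layers that depends only on $n$ and the polynomial degrees. For $0\le k\le n$, the solution of \eqref{lumped} satisfies
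\[
\|\sigma-\hat\sigma_h\|_V+\|u-\hat u_h\|_V+\|p-\hat p_h\|\lesssim h^sM_s,\qquad0\le s\le1+\min_{|j-k|\le1}m_j .
\]
\end{theorem}

\begin{proof}
In the orthonormal bases, the matrix of the adjoint is the transpose of the matrix of $d$. The entries of the latter are the numbers $\mu_{\nu'}(d\psi_\nu)$, where $\psi_\nu\in V_h^{j-1}$ and $\mu_{\nu'}$ is a coordinate functional of $V_h^j$. They vanish unless the two corresponding patches overlap. The estimate is Theorem~\ref{thm:lumped}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that on shape regular simplicial meshes, local coderivatives are compatible with all the standard spaces and with their full orders of convergence. Theorem~\ref{thm:complex} can be read as a discrete exterior calculus of arbitrary order, in which all mass matrices are diagonal and no condition beyond shape regularity is placed on the mesh.

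Variable coefficients, as in \eqref{darcy}, amount to replacing the pointwise inner product of $(k-1)$-forms by $\ip{K^{-1}\cdot,\cdot}$. If $K$ is constant on each element, the proofs of Lemmas~\ref{lem:split} and \ref{lem:defect} apply to the components in a basis that is orthonormal for $K^{-1}$ on that element. Theorem~\ref{thm:vertex} then holds in the weighted norms, with the corresponding $c_P$ and with the same $\gamma$ and $c$, whatever the jumps and the anisotropy of $K$. The construction of Section~\ref{sec:full} needs only that $K$ and $K^{-1}$ are bounded. However, its error estimate uses the smoothness of $\sigma$ across elements, whereas Theorem~\ref{thm:vertex} does not.

The method of Section~\ref{sec:vertex} is the one better suited to computation. In Section~\ref{sec:full} the number of layers is proportional to $N$, the constants depend on $r$, and we have not tried to optimize either. Theorem~\ref{thm:lower} shows that the vertex blocks of \cite{LW} do not suffice for full order, but we do not know the smallest stencil that does. Finally, for the scheme \eqref{lumped} we have proved the optimal estimate only in the energy norm.

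\end{document}
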